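\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{quest}{Question}
\newtheorem{Step}{Step}[section]

\begin{document}

\title[Perturbed Moser-Trudinger inequalities by entropy and variance]
{Extremals for perturbed Moser-Trudinger inequalities: a short proof by entropy and variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thizy's criterion for the existence and the non-existence of extremals for the perturbed Moser-Trudinger inequality $I^g_{4\pi}(\Omega)$, on any smooth bounded planar domain and under the original assumptions on $g$. The Euler-Lagrange equation is never used. The main tool is an inequality which bounds the concentrated part of $\int_\Omega\exp(u^2)dx$ in terms of the variance of $u$ under its own Gibbs measure. The leading order of this variance gives the functional to second order along arbitrary concentrating sequences at the critical level.
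\end{abstract}

\maketitle

\section{Introduction}\label{SectIntro}
Consider a smooth, bounded and connected open set $\Omega\subset\mathbb{R}^2$, and equip $H^1_0=H^1_0(\Omega)$ with the Dirichlet norm
$$\|u\|_{H^1_0}^2=\int_\Omega |\nabla u|^2 dx\,.$$
Fix a function $g$ with
\begin{equation}\label{Propg}
g\in C^1(\mathbb{R})\,,\quad g\text{ even}\,,\quad g>-1\,,\quad \lim_{t\to+\infty}g(t)=0\,.
\end{equation}
By Moser's inequality \cite{Moser}, the quantity
\begin{equation}\tag{$I_\alpha^g(\Omega)$}
C_{g,\alpha}(\Omega):=\sup_{\|u\|_{H^1_0}^2\le \alpha}J_g(u)\,,\qquad J_g(u):=\int_\Omega(1+g(u))e^{u^2}dx\,,
\end{equation}
is finite exactly when $\alpha\le 4\pi$. For $g\equiv0$ and $\alpha=4\pi$, the supremum is attained, by the works of Carleson-Chang \cite{CC}, Struwe \cite{Struwe} and Flucher \cite{Flucher}. Following a conjecture of McLeod-Peletier \cite{MP}, Pruss \cite{Pruss} showed that a perturbation may destroy the extremals, and Mancini-Martinazzi \cite{MM} asked which perturbations do so. Thizy \cite{Thizy} answered with Theorem \ref{MainThm} below. His proof goes through a very precise description of blowing-up solutions of the Euler-Lagrange equation, which suggests the following question.
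\begin{quest}
Can this criterion be obtained from the functional $J_g$ alone, without any analysis of its critical points?
\end{quest}
We show that it can. Let us first recall the setting of \cite{Thizy}. For $t>0$, put
\begin{equation}\label{DefH}
\Psi(t)=(1+g(t))e^{t^2}\,,\quad H(t)=1+g(t)+\frac{g'(t)}{2t}\,,\quad\text{so that }\Psi'(t)=2tH(t)e^{t^2}\,.
\end{equation}
Both $\Psi$ and $tH(t)$ extend continuously to $t=0$, with values $1+g(0)$ and $0$. The assumption at infinity is that, for some real numbers $A(\gamma)$, some $\delta_0\in(0,1)$ and some $C>0$, with $a(\gamma):=|A(\gamma)|+\gamma^{-4}$,
\begin{equation}\label{Infty}
\begin{split}
&\text{a) }H\left(\gamma-\tfrac t\gamma\right)=H(\gamma)\big(1+A(\gamma)t+o(a(\gamma))\big)\text{ in }C^0_{loc}([0,+\infty)_t)\,,\\
&\text{b) }\left|H\left(\gamma-\tfrac t\gamma\right)-H(\gamma)\right|\le C|H(\gamma)|a(\gamma)e^{\delta_0t}\text{ for }\gamma\gg1,\ 0\le t<\gamma^2\,,\\
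&\text{c) }A(\gamma)\to0\,,
\end{split}
\end{equation}
where limits are taken as $\gamma\to+\infty$. The assumption at zero is that, for some positive numbers $B(\gamma)$, some $\delta_0'\in(0,1)$ and some $F(t)=\tilde\varepsilon_0t^\kappa$, where $\kappa\ge0$ and $\tilde\varepsilon_0\in\{-1,+1\}$, with $b(\gamma):=B(\gamma)+\gamma^{-1}$,
\begin{equation}\label{Zero}
\begin{split}
&\text{a) }\tfrac t\gamma H\left(\tfrac t\gamma\right)=B(\gamma)F(t)+o(b(\gamma))\text{ in }C^0_{loc}((0,+\infty)_t)\,,\\
&\text{b) }\left|\tfrac t\gamma H\left(\tfrac t\gamma\right)\right|\le Cb(\gamma)e^{\delta_0't}\text{ for }\gamma\gg1,\ 0\le t\le\gamma^2\,.
\end{split}
\end{equation}
Taking $t=1$ in a) shows that $B(\gamma)\to0$. We write the Dirichlet Green's function of $\Delta=-\partial_{xx}-\partial_{yy}$ as
\begin{equation}\label{Green}
G_x(y)=\frac1{4\pi}\left(\log\frac1{|x-y|^2}+\mathcal H_x(y)\right)\,,
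\end{equation}
with $\mathcal H_x$ harmonic in $\Omega$, and we define
\begin{equation}\label{Robin}
\begin{split}
&M=\max_{x\in\Omega}\mathcal H_x(x)\,,\qquad K_\Omega=\{z\in\Omega\text{ s.t. }\mathcal H_z(z)=M\}\,,\\
&S_z=\int_\Omega G_z\,F(4\pi G_z)\,dy\,,\qquad S=\max_{z\in K_\Omega}S_z\,.
\end{split}
\end{equation}
Finally, the truncated perturbations $g_N$, $N\ge1$, and the number $\Lambda_g(\Omega)$ are defined by
\begin{equation}\label{gN}
(1+g_N(t))e^{t^2}=(1+g(t))\left(1+t^2+\sum_{k>N}\frac{t^{2k}}{k!}\right)\,,
\end{equation}
\begin{equation}\label{Lambda}
\Lambda_g(\Omega)=\max_{\|u\|_{H^1_0}^2\le4\pi}\int_\Omega\left((1+g(u))(1+u^2)-(1+g(0))\right)dx\,.
\end{equation}
Each $g_N$ satisfies \eqref{Propg}, $g_N\le g$ and $g_N(0)=g(0)$.

\begin{thm}[Thizy \cite{Thizy}]\label{MainThm}
Suppose that $g$ satisfies \eqref{Propg}, \eqref{Infty} and \eqref{Zero}, and that the limit
\begin{equation}\label{Ratio}
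l=\lim_{\gamma\to+\infty}\frac{\gamma^{-4}+A(\gamma)/2+4\gamma^{-3}e^{-1-M}B(\gamma)S}{\gamma^{-4}+|A(\gamma)|+\gamma^{-3}|B(\gamma)|}
\end{equation}
exists.
\begin{enumerate}
\item When \fbox{$l>0$ or $\Lambda_g(\Omega)\ge\pi e^{1+M}$}, the supremum in $(I^g_{4\pi}(\Omega))$ is attained.
\item When \fbox{$l<0$ and $\Lambda_g(\Omega)<\pi e^{1+M}$}, there is $N_0\ge1$ such that the supremum in $(I^{g_N}_{4\pi}(\Omega))$ is not attained for any $N\ge N_0$.
\end{enumerate}
\end{thm}

To our knowledge, the only earlier proof is the one in \cite{Thizy}. It builds on \cite{DT,MM} and expands the Dirichlet energy of a maximizer of height $\gamma$ up to the order $\gamma^{-4}$. This requires pointwise and gradient estimates, a comparison with radial solutions and three correctors to the standard bubble, all uniformly in $N$. Chen-Jiang-Lu-Zhu \cite{CJLZ} treat $L^p$ perturbations on general domains by the same scheme. On the disk, Ibrahim-Masmoudi-Nakanishi-Sani \cite{IMNS} expand the value of the functional instead of the energy, through the radial Euler-Lagrange equation, and reach one order more than is needed here. As they note, their result does not cover the non-existence statement of \cite{Thizy}.

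As in \cite{CC,IMNS}, we compare the values of $J_g$ with the concentration level, and as in \cite{IMNS}, the truncation only serves to force concentration. What is different is the way the upper bound is obtained. Let $E$ be a small superlevel set of $u$, let $Z=\int_Ee^{u^2}dx$, and let $m$ and $V$ be the mean and the variance of $u$ for the probability density $\rho=Z^{-1}e^{u^2}\mathbf 1_E$. Then
$$\log Z=m^2-\int\rho\log\rho\,dx+V\,.$$
The Cauchy-Schwarz inequality bounds $m^2$ by the Green energy of $\rho$. The logarithmic Hardy-Littlewood-Sobolev inequality then gives $Z\le\pi e^{1+M}e^V$, up to a negligible error. The whole second order term is thus carried by $V$, which is only needed at leading order. The nonnegative terms dropped along the way locate the concentration point, identify the limit of $\gamma u$, and show that $V\sim\gamma^{-2}$. This proves the whole of Theorem \ref{MainThm}, but it does not give the pointwise and energy expansions of maximizers which are also obtained in \cite{Thizy}.

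Several ingredients are known. The sharp logarithmic Hardy-Littlewood-Sobolev inequality is due to Carlen-Loss \cite{CL} and Beckner \cite{Beckner}. We prove the radial case with a remainder, by a relative entropy computation which is also found in Mao-Liu-Li \cite{MLL}. The role of the Robin function in the balance between Green energy and entropy goes back to Caglioti-Lions-Marchioro-Pulvirenti \cite{CLMP}. Gibbs measures were recently used for Moser's one-dimensional problem by Li-Sun \cite{LS}, who derive a different, transport-based duality. The sublevel set argument in Lemma \ref{LemMoser} is of the type used by Garsia and Adams (see \cite{Adams}, and also \cite{Moser,Marshall}), and our test functions come from harmonic transplantation, as in \cite{Flucher}. Apart from textbook facts, we use without proof only Moser's inequality and the rearrangement inequalities of P\'olya-Szeg\H{o} and Riesz, recalled in Appendix \ref{Appendix}.

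In Section \ref{SectProofs}, we deduce Theorem \ref{MainThm} from an upper and a lower bound on $J_g$. Section \ref{SectConc}, where $g$ plays no role, contains the variance inequality and its consequences. The perturbation is restored in Section \ref{SectProps}. Two one-dimensional lemmas are proved in Appendix \ref{Appendix}.

\section{Proof of the main result}\label{SectProofs}
From now on, $g$ satisfies \eqref{Propg}, \eqref{Infty} and \eqref{Zero}. Since $J_g(|u|)=J_g(u)$, we work in
$$X=\{u\in H^1_0\text{ s.t. }u\ge0\,,\ \|u\|_{H^1_0}^2\le4\pi\}\,.$$
We pass to subsequences without relabelling; in particular, weakly convergent sequences are assumed to converge a.e. Recall that $e^{u^2}$ has all its powers integrable for each fixed $u\in H^1_0$. If $u_n\in X$ and $u_n\rightharpoonup u_0$, we have the usual alternative (see Lions \cite{Lions}):
\begin{align}
u_0\ne0&\implies (e^{u_n^2})_n\text{ is uniformly integrable}\,,\label{Compact}\\
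u_0=0&\implies \int_\Omega g(u_n)e^{u_n^2}dx\to g(0)|\Omega|\,.\label{Vanish}
\end{align}
Indeed, if $u_0\neq0$, then $\limsup\|u_n-u_0\|_{H^1_0}^2<4\pi$. Writing $u_n^2\le(1+\beta)(u_n-u_0)^2+(1+\beta^{-1})u_0^2$, we see from the inequalities of H\"older and Moser that $e^{u_n^2}$ is bounded in $L^{1+\beta}$ for small $\beta>0$. For \eqref{Vanish}, which only requires \eqref{Propg}, use dominated convergence on $\{u_n\le R\}$ and bound the rest by $C_{0,4\pi}(\Omega)\sup_{t\ge R}|g(t)|$.

The concentration level and its first correction are
\begin{equation}\label{DefPhi}
\begin{split}
\mathcal L&=(1+g(0))|\Omega|+\pi e^{1+M}\,,\\
\Phi(\gamma)&=\pi e^{1+M}\left(\gamma^{-2}+g(\gamma)\right)+4\pi\tilde\varepsilon_0S\left(\Psi(1/\gamma)-\Psi(0)\right)\,.
\end{split}
\end{equation}
We denote by $\mathcal R(\gamma)$ any quantity of the form $O(a(\gamma))+o(b(\gamma)/\gamma)$; this includes $o(\gamma^{-2})$. Both $\Phi(\gamma)$ and $\mathcal R(\gamma)$ tend to $0$ as $\gamma\to+\infty$. The next three statements are proved in Section \ref{SectProps}.

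\begin{prop}\label{PropUpper}
If $u_n\in X$, $u_n\rightharpoonup0$ and $\liminf J_g(u_n)\ge\mathcal L$, then, along a subsequence, there are $\gamma_n\to+\infty$ such that
$$J_g(u_n)\le\mathcal L+\Phi(\gamma_n)+\mathcal R(\gamma_n)\,.$$
\end{prop}

\begin{prop}\label{PropLower}
There are $U_n\in X$ and $\gamma_n\to+\infty$ such that $U_n\rightharpoonup0$ and
$$J_g(U_n)\ge\mathcal L+\Phi(\gamma_n)+\mathcal R(\gamma_n)\,.$$
\end{prop}

The link with \eqref{Ratio} is that its numerator is, to leading order, a positive multiple of $-\Phi'(\gamma)/\gamma$.

\begin{lem}\label{LemSign}
If $l\ne0$, then $l\,\Phi(\gamma)>0$ for $\gamma\gg1$, and $\mathcal R(\gamma)=o(|\Phi(\gamma)|)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{MainThm}, Part (1)]
We first check that $C_{g,4\pi}(\Omega)>\mathcal L$. For $l>0$, this follows from Proposition \ref{PropLower} and Lemma \ref{LemSign}. If $\Lambda_g(\Omega)\ge\pi e^{1+M}$, a maximizer $u$ in \eqref{Lambda} is nonzero, whence $J_g(u)>(1+g(0))|\Omega|+\Lambda_g(\Omega)\ge\mathcal L$.

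Now take a maximizing sequence $u_n\in X$ with $u_n\rightharpoonup u_0$. Proposition \ref{PropUpper} rules out $u_0=0$. By \eqref{Compact} and Vitali's theorem, $J_g(u_n)\to J_g(u_0)$, so that $u_0$ is an extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}, Part (2)]
For fixed $N$, \eqref{Vanish} applied to $g$ and to $g_N$ gives $J_{g_N}(U_n)-J_g(U_n)\to0$, with $U_n$ as in Proposition \ref{PropLower}. Hence $C_{g_N,4\pi}(\Omega)\ge\mathcal L$ for every $N$. If the conclusion fails, we thus find $N_n\to+\infty$ and $u_n\in X$ such that
$$J_g(u_n)\ge J_{g_{N_n}}(u_n)\ge\mathcal L\quad\text{and}\quad u_n\rightharpoonup u_0\,.$$
If $u_0\ne0$, then \eqref{gN}, \eqref{Compact} and Vitali's theorem give
$$\lim_{n\to+\infty} J_{g_{N_n}}(u_n)=\int_\Omega(1+g(u_0))(1+u_0^2)dx\le(1+g(0))|\Omega|+\Lambda_g(\Omega)<\mathcal L\,.$$
If $u_0=0$, then $J_g(u_n)<\mathcal L$ for some large $n$, by Proposition \ref{PropUpper} and Lemma \ref{LemSign}. Both cases are contradictory.
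\end{proof}

\section{Concentration analysis in the unperturbed Moser-Trudinger regime}\label{SectConc}
We start by bounding the Green's function by a decreasing function of the distance. Set
$$D(x,y)=|x-y|+\min\left(M-\mathcal H_x(x),1\right)\ge0\,.$$

\begin{lem}\label{LemGreen}
The function $D$ extends continuously to $\bar\Omega\times\bar\Omega$, where it vanishes only at the points $(z,z)$, $z\in K_\Omega$. Moreover, there is $C_0>0$ such that, for $x\neq y$ in $\Omega$,
\begin{equation}\label{GreenBound}
4\pi G_x(y)+D(x,y)\le M+2\log\left(C_0+\frac1{|x-y|}\right)\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemGreen}]
The function $\mathcal H_x(y)$ is smooth in $\Omega\times\Omega$ and is at most $2\log\operatorname{diam}\Omega$, by the maximum principle. If $\xi\in\partial\Omega$ and $|x-\xi|\le r$, then $\mathcal H_x$ lies below the harmonic extension of $2\log(r+|\cdot-\xi|)|_{\partial\Omega}$, which is continuous in $\bar\Omega$ and equals $2\log r$ at $\xi$. Hence $\mathcal H_x(y)\to-\infty$ as $(x,y)\to(\xi,\xi)$, and the first claim follows. Next,
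$$\mathcal H_x(y)\le\max\left(\mathcal H_x(x),M-1\right)+C|x-y|$$
holds near each point of $\bar\Omega\times\bar\Omega$: by the upper bound off the diagonal, by smoothness at its interior points, and by the above limit at its boundary points. By compactness, it holds everywhere with a single $C$. Thus $\mathcal H_x(y)+D(x,y)\le M+(C+1)|x-y|$, and it suffices to take $C_0$ so large that $(C+1)r\le2\log(1+C_0r)$ on $[0,\operatorname{diam}\Omega]$.
\end{proof}

Let $u\in X$, and let $w$ be its one-dimensional profile, as in \eqref{Profile}. Let $c>0$ be such that $E=\{u>c\}$ has positive measure. We define
\begin{equation}\label{Gibbs}
\begin{split}
&Z=\int_Ee^{u^2}dx\,,\qquad\rho=\frac{e^{u^2}}Z\mathbf 1_E\,,\qquad W=4\pi\int_\Omega G_y\,\rho(y)dy\,,\\
&m=\int_\Omega u\rho\,dx\,,\qquad V=\int_\Omega(u-m)^2\rho\,dx\,,\\
&p(t)=\frac{|\Omega|}Ze^{w(t)^2-t}\mathbf 1_{\{w(t)>c\}}\,,\qquad P(t)=\int_0^tp\,ds\,,\qquad q=P(1-P)\,.
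\end{split}
\end{equation}
Both $\rho$ and $p$ are probability densities. The following inequality is the heart of the paper.

\begin{lem}[Variance inequality]\label{LemVar}
There is $C>0$, depending only on $\Omega$, such that
\begin{equation}\label{VarIneq}
\begin{split}
\log\frac Z{\pi e^{1+M}}&+\frac{\|mu-W\|_{H^1_0}^2}{4\pi}+\iint D(x,y)\rho(x)\rho(y)\,dxdy\\
&+\int_0^\infty(\sqrt p-\sqrt q)^2dt\ \le\ V+C|E|^{1/2}\,.
\end{split}
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemVar}]
As $\rho\in L^2$, we have $W\in H^1_0$ and $\Delta W=4\pi\rho$. Put $Q=4\pi\iint G_x(y)\rho(x)\rho(y)dxdy$. Then $\|W\|_{H^1_0}^2=4\pi Q$ and $\int_\Omega\nabla W\cdot\nabla u\,dx=4\pi m$. Expanding the square and using $\|u\|_{H^1_0}^2\le4\pi$, we find
\begin{equation}\label{V1}
m^2+\frac{\|mu-W\|_{H^1_0}^2}{4\pi}\le Q\,.
\end{equation}
Up to an additive constant, the right-hand side of \eqref{GreenBound} is a positive function of $|x-y|$ decreasing to $0$, so Riesz's inequality \eqref{Riesz} applies to it. Moreover, $\rho^*$ is supported in a disk of area $|E|$, and $2\log(C_0+1/r)\le\log r^{-2}+2C_0r$. Therefore
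\begin{equation}\label{V2}
Q+\iint D(x,y)\rho(x)\rho(y)\,dxdy\le M+C|E|^{1/2}+Q^*\,,
\end{equation}
where $Q^*=\iint\log|x-y|^{-2}\rho^*(x)\rho^*(y)dxdy$.

Now $\rho^*=Z^{-1}e^{(u^*)^2}\mathbf 1_{\{u^*>c\}}$, so that $p\,dt$ is the image of $\rho^*dx$ in the variable $t$ of \eqref{Profile}. We have $\int tp\,dt<\infty$, by the Cauchy-Schwarz inequality and $\int e^{2w^2-t}dt<\infty$. On the half-line $\{p>0\}$, we have $t+\log p=w^2+\log(|\Omega|/Z)$ and $0\le w^2\le t$. Thus Lemma \ref{LemHLS} applies, and since $\int w^2p\,dt=m^2+V$, it reads
\begin{equation}\label{V3}
Q^*+\int_0^\infty(\sqrt p-\sqrt q)^2dt\le\log\frac{\pi e}Z+m^2+V\,.
\end{equation}
The sum of \eqref{V1}, \eqref{V2} and \eqref{V3} is \eqref{VarIneq}.
\end{proof}

Given $u_n\in X$ and $\gamma_n\to+\infty$, we write
$$E_n=\{u_n>\gamma_n/2\}\quad\text{and}\quad Z_n=\int_{E_n}e^{u_n^2}dx\,.$$
We say that $(u_n)$ \emph{concentrates at $z\in\Omega$ with heights $\gamma_n$} if
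\begin{equation}\label{Conc}
\begin{split}
&\text{a) }\int_\Omega e^{\theta\gamma_nu_n}dx=O(1)\text{ for each }\theta\in(0,1)\,,\\
&\text{b) }\int_{E_n}e^{u_n^2+\eta|u_n^2-\gamma_n^2|}dx=O(1)\text{ for some }\eta>0\,,\\
&\text{c) }\gamma_nu_n\to4\pi G_z\text{ a.e. in }\Omega\,.
\end{split}
\end{equation}

\begin{lem}\label{LemConc}
Let $u_n\in X$ satisfy $u_n\rightharpoonup0$ and
\begin{equation}\label{Level}
\liminf_{n\to+\infty}\int_\Omega e^{u_n^2}dx\ge|\Omega|+\pi e^{1+M}\,.
\end{equation}
Then a subsequence concentrates at some $z\in K_\Omega$, with heights $\gamma_n\to+\infty$ such that
\begin{equation}\label{ZUpper}
Z_n\le\pi e^{1+M}\left(1+\gamma_n^{-2}+o(\gamma_n^{-2})\right)\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemConc}]
Let $w_n$ be the profile of $u_n$, and let $f_n(t)=t-w_n(t)^2\ge0$.

\begin{Step}\label{Step1}
There are $\gamma_n\to+\infty$ for which a) and b) of \eqref{Conc} hold.
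\end{Step}
\begin{proof}[Proof of Step \ref{Step1}]
Since $|\Omega|e^{-t}w_n(t)^2\le\int_\Omega u_n^2dx\to0$, there are $t_n\to+\infty$ with $w_n(t_n)\to0$, and then $\int_0^{t_n}e^{-f_n}dt\to1$. By \eqref{Level}, $\int_{t_n}^\infty e^{-f_n}dt$ stays away from $0$. By \eqref{M3}, this integral is at most $96\sup_{t\ge t_n}e^{-f_n(t)/2}$. So we can pick $T_n\ge t_n$ with $f_n(T_n)=O(1)$, and we set $\gamma_n=\sqrt{T_n}$.

By \eqref{M1}, $\gamma_nw_n(t)\le t+C\sqrt t$, which gives a). Where $w_n(t)>\gamma_n/2$, we have $t>T_n/4$, hence $\min(t,|t-T_n|)\ge|t-T_n|/3$. It follows that $|E_n|\le|\Omega|e^{-\gamma_n^2/4}$ and, by \eqref{M2}, that
\begin{equation}\label{Tail}
f_n(t)\ge\frac{|t-T_n|}{12}-C\,,\qquad|w_n(t)^2-\gamma_n^2|\le|t-T_n|+f_n(t)\le13f_n(t)+C
\end{equation}
on $\{w_n>\gamma_n/2\}$. The second estimate and \eqref{M3} give b) with $\eta=1/26$.
\end{proof}

We now use the notation \eqref{Gibbs}, with an index $n$, for $u=u_n$ and $c=\gamma_n/2$.

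\begin{Step}\label{Step2}
Each of the four terms on the left of \eqref{VarIneq} tends to $0$, and c) of \eqref{Conc} holds for some $z\in K_\Omega$.
\end{Step}
\begin{proof}[Proof of Step \ref{Step2}]
Outside $E_n$, we have $e^{u_n^2}\le e^{\gamma_nu_n/2}$, which is bounded in $L^{3/2}$ by a). Hence $\int_{\Omega\setminus E_n}e^{u_n^2}dx\to|\Omega|$, and $\liminf Z_n\ge\pi e^{1+M}$ by \eqref{Level}. From b) and
\begin{equation}\label{Trivial}
\gamma_n|u_n-\gamma_n|\le|u_n^2-\gamma_n^2|\,,
\end{equation}
we get $m_n=\gamma_n+O(\gamma_n^{-1})$ and $V_n=O(\gamma_n^{-2})$. So the right-hand side of \eqref{VarIneq} tends to $0$, which proves the first claim.

Let $\mu$ be a weak limit of the probability measures $\rho_ndx$ on $\bar\Omega$. Then $\iint D\,d\mu d\mu=0$, so that $\mu$ is the Dirac mass at some $z\in K_\Omega$, by Lemma \ref{LemGreen}. The map $y\mapsto G_y$ is bounded and continuous from $\Omega$ to $L^1(\Omega)$, whence $W_n\to4\pi G_z$ in $L^1$. Since $m_nu_n-W_n$ and $(\gamma_n-m_n)u_n$ tend to $0$ in $H^1_0$, c) holds along a subsequence.
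\end{proof}

\begin{Step}\label{Step3}
Along a subsequence, $\gamma_n^2V_n\to1$.
\end{Step}
\begin{proof}[Proof of Step \ref{Step3}]
Extend $p_n$ and $P_n$ by $0$ to $t<0$. By \eqref{Tail}, $p_n(T_n+s)\le Ce^{-|s|/12}$. By Ascoli's theorem, $P_n(T_n+\cdot)$ then converges uniformly to a function $P$ with $P(-\infty)=0$ and $P(+\infty)=1$. As $\sqrt{p_n}-\sqrt{q_n}\to0$ in $L^2$, we may assume that $p_n(T_n+\cdot)\to P(1-P)$ a.e. By dominated convergence, $P'=P(1-P)$. Thus, for some $s_0\in\mathbb R$,
$$P(s)=\frac1{1+e^{s_0-s}}\quad\text{and}\quad P'(s)=e^{s_0-s}P(s)^2>0\,.$$
For a.e. $s$, we therefore have $p_n(T_n+s)>0$ when $n$ is large, and
$$w_n(T_n+s)^2-\gamma_n^2=s+\log p_n(T_n+s)+\log\frac{Z_n}{|\Omega|}\to2\log P(s)+2c_0\,,$$
where $c_0$ is a constant. This gives $\gamma_n(w_n(T_n+s)-\gamma_n)\to\log P(s)+c_0$. Now $\gamma_n^2V_n$ is the variance of $\gamma_n(w_n-\gamma_n)$ for the density $p_n$, and by \eqref{Tail} and \eqref{Trivial},
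$$\left(1+\gamma_n^2(w_n-\gamma_n)^2\right)p_n\le Ce^{-|t-T_n|/24}\,.$$
By dominated convergence, $\gamma_n^2V_n$ tends to the variance of $\log P$ for the density $P'$, which is
$$\int_0^1(\log r)^2dr-\left(\int_0^1\log r\,dr\right)^2=1\,.\qedhere$$
\end{proof}

Since $|E_n|^{1/2}=o(\gamma_n^{-2})$, \eqref{ZUpper} follows from \eqref{VarIneq} and Step \ref{Step3}.
\end{proof}

\section{Proof of Propositions \ref{PropUpper} and \ref{PropLower}}\label{SectProps}
We first turn the assumptions on $H$ into estimates on $g$. Formulas \eqref{g1}, \eqref{g4} and \eqref{g5} are close to \cite[Lemma 3.2]{Thizy} and are obtained in the same way.

\begin{lem}\label{Lemg}
As $\gamma\to+\infty$,
\begin{equation}\label{g1}
g'(\gamma)=-\gamma\big(A(\gamma)+o(a(\gamma))\big)\,.
\end{equation}
Given $\eta>0$, for all sufficiently large $s$ and $\gamma$,
\begin{align}
\left|\log\frac{a(s)}{a(\gamma)}\right|&\le\eta\left(1+|s^2-\gamma^2|\right)\,,\label{g2}\\
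|g(s)-g(\gamma)|&\le C_\eta\, a(\gamma)e^{\eta|s^2-\gamma^2|}\,.\label{g3}
\end{align}
Uniformly for $t$ in bounded subsets of $[0,+\infty)$,
\begin{equation}\label{g4}
\Psi(t/\gamma)-\Psi(0)=\frac{2B(\gamma)}{(\kappa+1)\gamma}\,tF(t)+o\left(\frac{b(\gamma)}\gamma\right)\,,
\end{equation}
and, with $\delta=\max(\delta_0',3/4)<1$,
\begin{equation}\label{g5}
|\Psi(t/\gamma)-\Psi(0)|\le C\,\frac{b(\gamma)}\gamma\,e^{\delta t}\quad\text{for }\gamma\gg1\,,\ 0\le t\le\gamma^2/2\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lemg}]
Integrating $\Psi'$ over $[0,\gamma]$, we have
$$1+g(\gamma)=\Psi(0)e^{-\gamma^2}+\int_0^{\gamma^2}H\left(\gamma-\frac t\gamma\right)2\left(1-\frac t{\gamma^2}\right)e^{-2t+t^2/\gamma^2}dt\,.$$
The weight multiplying $H$ has mass $1-e^{-\gamma^2}$, is at most $2e^{-t}$ and tends to $2e^{-2t}$. By \eqref{Infty} and dominated convergence, the integral equals $H(\gamma)(1+A(\gamma)/2+o(a(\gamma)))$. Hence $H(\gamma)\to1$, and \eqref{g1} follows from $g'(\gamma)=2\gamma(H(\gamma)-1-g(\gamma))$.

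Let $s>0$ satisfy $0\le\gamma^2-s^2\le1$. Then $s=\gamma-t/\gamma$ with $t\in[0,1]$, and $s-1/s=\gamma-(t+1+o(1))/\gamma$. Using a) of \eqref{Infty} first at $s$ and then at $\gamma$, we obtain
$$A(s)+o(a(s))=H(s-1/s)-H(s)=A(\gamma)+o(a(\gamma))\,.$$
Thus $a(s)/a(\gamma)\to1$, uniformly for such $s$. Two arbitrary large numbers $s,\gamma$ are joined by at most $1+|s^2-\gamma^2|$ such steps, which proves \eqref{g2}. Integrating $|g'(r)|\le2ra(\gamma)e^{\eta(1+|r^2-\gamma^2|)}$ between $\gamma$ and $s$ gives \eqref{g3}.

Finally,
$$\Psi(t/\gamma)-\Psi(0)=\frac2\gamma\int_0^t\frac s\gamma H\left(\frac s\gamma\right)e^{s^2/\gamma^2}ds\,.$$
With \eqref{Zero}, this yields \eqref{g4} by dominated convergence, and \eqref{g5} for $t\le\gamma$. For $\gamma\le t\le\gamma^2/2$, the left-hand side of \eqref{g5} is at most $Ce^{t/2}\le C'\gamma^{-2}e^{3t/4}$, since $g$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSign}]
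By a) of \eqref{Zero}, $\Psi'(1/s)=2\tilde\varepsilon_0B(s)+o(b(s))$. Together with \eqref{g1}, this gives
$$-\frac{\Phi'(s)}{2\pi e^{1+M}s}=s^{-4}+\frac{A(s)}2+4s^{-3}e^{-1-M}B(s)S+o\left(a(s)+s^{-3}b(s)\right)\,.$$
The denominator in \eqref{Ratio} is comparable to $a+\gamma^{-3}b$. So, if $l\ne0$, there is $c>0$ such that
$$-l\,\Phi'(s)\ge c\left(s\,a(s)+s^{-2}b(s)\right)\quad\text{for }s\gg1\,.$$
As $\Phi(+\infty)=0$, we deduce from \eqref{g2} that, for each $\eta>0$ and all large $\gamma$,
$$l\,\Phi(\gamma)\ge c\,a(\gamma)\int_\gamma^\infty se^{-\eta(1+s^2-\gamma^2)}ds=\frac{c\,e^{-\eta}}{2\eta}\,a(\gamma)\,.$$
Hence $l\,\Phi(\gamma)>0$ and, $\eta$ being arbitrary, $a(\gamma)=o(|\Phi(\gamma)|)$. Next, let $s\in[\gamma,2\gamma]$. We use a) of \eqref{Zero} at $\gamma$ with $t=1$, and b) of \eqref{Zero} at $s$ with $t=s/\gamma$, to get
$$b(\gamma)\le2\left(|\gamma^{-1}H(\gamma^{-1})|+\gamma^{-1}\right)\le Cb(s)\,.$$
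Integrating $-l\,\Phi'$ over $[\gamma,2\gamma]$, we conclude that $b(\gamma)/\gamma=O(|\Phi(\gamma)|)$.
\end{proof}

The next lemma serves for both the upper and the lower bound.

\begin{lem}\label{LemSplit}
If $(u_n)$ concentrates at $z$ with heights $\gamma_n$, then
\begin{equation}\label{Split}
\begin{split}
J_g(u_n)=\mathcal L+\Phi(\gamma_n)&+(1+g(\gamma_n))\left(Z_n-\pi e^{1+M}(1+\gamma_n^{-2})\right)\\
&+\frac{8\pi B(\gamma_n)}{(\kappa+1)\gamma_n}(S_z-S)+\mathcal R(\gamma_n)\,.
\end{split}
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemSplit}]
By \eqref{g3} and b) of \eqref{Conc},
$$\int_{E_n}\Psi(u_n)dx=(1+g(\gamma_n))Z_n+O(a(\gamma_n))\,.$$
Consider now the functions
$$\frac{\gamma_n}{b(\gamma_n)}\left[\left(\Psi(u_n)-\Psi(0)\right)\mathbf 1_{\Omega\setminus E_n}-\frac{8\pi B(\gamma_n)}{(\kappa+1)\gamma_n}G_zF(4\pi G_z)\right]\,.$$
They tend to $0$ a.e., by \eqref{g4} and c) of \eqref{Conc}. They are bounded in $L^r$ for $1<r<1/\delta$, by \eqref{g5} and a) of \eqref{Conc}. So they tend to $0$ in $L^1$. Since a) also gives $|E_n|=O(e^{-\gamma_n^2/4})$, we obtain
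$$\int_{\Omega\setminus E_n}\Psi(u_n)dx=(1+g(0))|\Omega|+\frac{8\pi B(\gamma_n)}{(\kappa+1)\gamma_n}S_z+\mathcal R(\gamma_n)\,.$$
To get \eqref{Split}, add the two integrals and note that $g(\gamma)\gamma^{-2}=\mathcal R(\gamma)$ and that, by \eqref{g4} at $t=1$,
$$\Phi(\gamma)=\pi e^{1+M}\left(\gamma^{-2}+g(\gamma)\right)+\frac{8\pi B(\gamma)}{(\kappa+1)\gamma}S+\mathcal R(\gamma)\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropUpper}]
By \eqref{Vanish}, the sequence satisfies \eqref{Level}, so Lemma \ref{LemConc} applies. We insert \eqref{ZUpper} and $S_z\le S$ in \eqref{Split}, recalling that $1+g$ and $B$ are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLower}]
Pick $z\in K_\Omega$ with $S_z=S$, and let $h(x)=e^{-4\pi G_z(x)}=|x-z|^2e^{-\mathcal H_z(x)}$. For $\varepsilon=1/n$, dropping the index $n$, we set
$$\sigma=\frac1{1+\varepsilon}\,,\qquad\gamma^2=\log\frac{1+\varepsilon}\varepsilon-\sigma\,,\qquad U=\frac1\gamma\log\frac{1+\varepsilon}{h+\varepsilon}\,.$$
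The flux of $-\nabla G_z$ through each regular level set of $G_z$ equals $1$. So, by the coarea formula,
$$\|U\|_{H^1_0}^2=\frac{4\pi}{\gamma^2}\int_0^\infty\left(\frac{e^{-t}}{e^{-t}+\varepsilon}\right)^2dt=4\pi\,.$$
Moreover, $0\le\gamma U\le4\pi G_z$ and $\gamma U\to4\pi G_z$ pointwise. Thus $U\in X$, $U\rightharpoonup0$, and a) and c) of \eqref{Conc} hold.

With $\tau=\log(1+h/\varepsilon)$, we have
$$U=\gamma-\frac{\tau-\sigma}\gamma\quad\text{and}\quad E=\{U>\gamma/2\}=\{\tau<\sigma+\gamma^2/2\}\,.$$
On $E$, we have $h=O(\varepsilon^{1/2})$, that is $|x-z|=O(\varepsilon^{1/4})$. There, the change of variables $y=(x-z)e^{-\mathcal H_z(x)/2}$ satisfies $|y|^2=\varepsilon(e^\tau-1)$ and $dx=e^M(1+O(\varepsilon^{1/4}))dy$. Since $\varepsilon e^{\gamma^2+2\sigma}=e+O(\varepsilon)$, the image of $e^{U^2}\mathbf 1_Edx$ by $\tau$ is
$$\pi e^{1+M}\left(1+O(\varepsilon^{1/4})\right)\exp\left(-\tau+\frac{(\tau-\sigma)^2}{\gamma^2}\right)d\tau\quad\text{on }[0,\sigma+\gamma^2/2)\,.$$
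On this interval and for large $n$, $(\tau-\sigma)^2/\gamma^2\le\frac12|\tau-\sigma|$ and $|U^2-\gamma^2|\le\frac52|\tau-\sigma|$, so that b) of \eqref{Conc} holds with $\eta=1/10$. As $\varepsilon=O(e^{-\gamma^2})$ and $\int_0^\infty(\tau-1)^2e^{-\tau}d\tau=1$, we also get
$$\frac Z{\pi e^{1+M}}\ge\left(1+O(\varepsilon^{1/4})\right)\int_0^{\gamma^2/2}\left(1+\frac{(\tau-\sigma)^2}{\gamma^2}\right)e^{-\tau}d\tau=1+\gamma^{-2}+o(\gamma^{-2})\,.$$
The result now follows from \eqref{Split}.
\end{proof}

\appendix
\section{Radial analysis}\label{Appendix}
For a nonnegative function $v$ in $\Omega$, extended by $0$, let $v^*$ be its symmetric decreasing rearrangement. We use two classical facts (see \cite[Lemma 7.17 and Theorem 3.7]{LL}). The P\'olya-Szeg\H{o} inequality states that $\|\nabla v^*\|_{L^2}\le\|\nabla v\|_{L^2}$ for $v\in H^1_0$. Riesz's inequality states that
\begin{equation}\label{Riesz}
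\iint k(|x-y|)v(x)v(y)\,dxdy\le\iint k(|x-y|)v^*(x)v^*(y)\,dxdy
\end{equation}
if $k\ge0$ is nonincreasing and vanishes at infinity. The \emph{profile} of $u\in X$ is the nondecreasing function $w$ on $[0,+\infty)$ defined, as in \cite{Moser}, by
\begin{equation}\label{Profile}
w(t)=u^*(x)\,,\quad\text{where }\pi|x|^2=|\Omega|e^{-t}\,.
\end{equation}
It is locally absolutely continuous and, for every Borel function $\varphi\ge0$,
$$w(0)=0\,,\qquad\int_0^\infty(w')^2dt\le1\,,\qquad\int_\Omega\varphi(u)dx=|\Omega|\int_0^\infty\varphi(w)e^{-t}dt\,.$$
In particular, $f(t):=t-w(t)^2\ge0$.

\begin{lem}\label{LemMoser}
Let $T>0$, $t\ge0$ and $d=\min(t,|t-T|)$. Then
\begin{align}
&\sqrt T\,w(t)\le\min(t,T)+\sqrt{f(T)d}\,,\label{M1}\\
&f(t)\ge d/4-5f(T)\,,\quad\text{provided that }t\le T\text{ or }f(T)\le T/2\,.\label{M2}
\end{align}
Moreover,
\begin{equation}\label{M3}
\int_0^\infty e^{-f/2}dt\le96\,.
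\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemMoser}]
The function $r(t)=w(t)-w(T)\min(t,T)/T$ vanishes at $0$ and at $T$, and
$$\int_0^\infty(r')^2dt=\int_0^\infty(w')^2dt-\frac{w(T)^2}T\le\frac{f(T)}T\,.$$
Hence $|r(t)|\le\sqrt{f(T)d/T}$, and \eqref{M1} follows since $w(T)\le\sqrt T$. Squaring \eqref{M1},
$$f(t)\ge t-\frac{\min(t,T)^2}T-\frac{f(T)d}T-2\sqrt{f(T)d}\,.$$
For $t\le T$, we have $t-t^2/T\ge d/2$ and $d\le T$. For $t\ge T$ and $f(T)\le T/2$, we have $t-T=d$ and $f(T)d/T\le d/2$. In both cases, $f(t)\ge d/2-f(T)-2\sqrt{f(T)d}$, and \eqref{M2} follows from $2\sqrt{f(T)d}\le d/4+4f(T)$.

If $t\le T$ both lie in $\{f\le\lambda\}$, then $d\le24\lambda$ by \eqref{M2}. Thus $|\{f\le\lambda\}\cap[0,T]|\le48\lambda$ for every $T\in\{f\le\lambda\}$, so that $|\{f\le\lambda\}|\le48\lambda$. Integrating against $\frac12e^{-\lambda/2}d\lambda$ gives \eqref{M3}.
\end{proof}

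The last lemma is the radial logarithmic Hardy-Littlewood-Sobolev inequality, with a remainder (compare \cite{Beckner,CL,MLL}).

\begin{lem}\label{LemHLS}
Let $p$ be a probability density on $(0,+\infty)$, positive exactly on a half-line, with $\int(t+|\log p|)p\,dt<\infty$. Let $P(t)=\int_0^tp\,ds$ and $q=P(1-P)$. If $\rho^*$ is the radial probability density whose image in the variable $t$ of \eqref{Profile} is $p$, then
$$\iint\log\frac1{|x-y|^2}\rho^*(x)\rho^*(y)\,dxdy+\int_0^\infty(\sqrt p-\sqrt q)^2dt\le\log\frac{\pi e}{|\Omega|}+\int_0^\infty(t+\log p)p\,dt\,.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemHLS}]
The angular mean of $\log|x-y|$ is $\log\max(|x|,|y|)$. So the double integral equals $\log(\pi/|\Omega|)$ plus
$$\iint\min(s,t)p(s)p(t)\,dsdt=\int_0^\infty(1-P)^2dt=\int_0^\infty tp\,dt-\int_0^\infty q\,dt\,.$$
It remains to show that $1+\int(p\log p+q)dt\ge\int(\sqrt p-\sqrt q)^2dt$. The functions $p$ and $q$ are positive on the same half-line, and
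$$\int p\log q\,dt=\int_0^1\log(r(1-r))dr=-2\,.$$
Therefore
$$1+\int(p\log p+q)dt=\int\left(p\log\frac pq-p+q\right)dt\,,$$
and we conclude with $\log(p/q)\ge2(1-\sqrt{q/p})$.
\end{proof}

\end{document}
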